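# The Price of Model-Free Adjusted Marginal Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Covariate adjustment for a marginal treatment effect can rest on a model linking outcome and covariates, or on randomization alone. A correct model gains precision, and a wrong one can cost validity. We determine the largest possible gain.

For continuous, ordinal and right-censored outcomes, we derive the local power envelope of tests that remain valid whenever the two marginal outcome distributions agree. A weighted comparison of standardized Kaplan–Meier curves comes arbitrarily close to this envelope. Under a Gaussian copula with continuous covariates, the envelope has Pitman efficiency at least $0.770$ relative to an oracle who knows the whole model. This holds for every marginal effect measure, prognostic strength and independent censoring distribution. Under a conditional Cox model the bound is $6/\pi^2$. Both constants are sharp. In contrast, the efficiency of the covariate-adjusted log-rank test can be arbitrarily close to zero under either model.

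**Keywords:** marginal effect, covariate adjustment, randomized trial, Gaussian copula, Cox model, Pitman efficiency.

## 1. Introduction

Prognostic baseline covariates can make a randomized trial considerably more informative. For odds and hazard ratios, however, entering them in a regression model changes the parameter being estimated. Two kinds of procedure use the covariates and keep the marginal effect as the target.

Procedures of the first kind leave the association between outcome and covariates unspecified. Zhang et al. (2008) and Lu and Tsiatis (2008) described the resulting classes of estimating functions. The methods they recommend keep the unadjusted outcome score and subtract an optimized term of mean zero. The covariate-adjusted log-rank test of Ye et al. (2024) follows the same principle. For a prespecified survival probability or restricted mean, efficient estimators are available (Robins and Rotnitzky 1992; Díaz et al. 2019).

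Procedures of the second kind model the association. In nonparanormal adjusted marginal inference (NAMI), Dandl and Hothorn (2025) join a marginal transformation model to the covariates by a Gaussian copula. They proved a precision gain over the unadjusted analysis for Cohen's $d$. In their simulations NAMI matched the first kind of procedure for binary outcomes and outperformed it for survival outcomes. Wüthrich and Hothorn (2026) added treatment–covariate interactions, and Wüthrich et al. (2026) gave a randomization test of the sharp null hypothesis. Robust tests of the conditional null based on a Cox model go back at least to Kong and Slud (1997).

These results leave open how much of a model's advantage is real. It may come from information that only the model supplies, or from a model-free competitor that was poorly chosen. We settle this for local alternatives, the regime that determines sample sizes.

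- We find the best power of any test that is valid under the marginal null hypothesis, and give explicit tests and estimators approaching it (Theorem 1).
- Relative to this benchmark, knowing a Gaussian copula saves at most $23\%$ of the patients (Theorem 2).
- Knowing a conditional Cox model saves at most $39.3\%$ (Theorem 3).
- The adjusted log-rank test obeys no such bound. Likelihood-based tests pay for their excess power with sizes close to one under the marginal null (Proposition 1).

Theorems 2 and 3 are sharp worst-case efficiency bounds in the tradition of Hodges and Lehmann (1956). To our knowledge they are new. The closest comparisons of known and unspecified copulas are those of Prokhorov and Schmidt (2009) and Medovikov et al. (2024).

Several of our tools are classical. The projection behind Theorem 1 is that of Bickel et al. (1991) for known margins, combined with the testing theory of Choi et al. (1996). The information geometry of the normal copula was developed by Klaassen and Wellner (1997). The constant $6/\pi^2$ is familiar as the efficiency of least squares for uncensored extreme-value errors (see Cox and Hinkley 1968). What we show is that it survives arbitrary independent censoring and that no marginally valid test improves on it in the worst case.

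Section 2 states the results, Section 3 evaluates the bounds, and Section 4 discusses their scope. Proofs are in the Appendix.

## 2. Model-free adjusted marginal inference

Treatment $W\sim B(1,p)$, $0<p<1$, is independent of the covariates $X\sim\mu$. Given $W=w$, the pair $(X,Y)$ has law $P_w$, and the real-valued outcome $Y$ has distribution function $F_w$. The outcome may be discrete.

A censoring time $C\in(-\infty,\infty]$ with law $P_C$ is independent of $(W,X,Y)$, and $\delta=\mathbb P(C=\infty)>0$. We observe $n$ independent copies of
$$(W,\ X,\ \min(Y,C),\ 1\{Y\le C\}).$$
Uncensored data have $\delta=1$. If follow-up ends at a time $t^*$ that is reached with positive probability, we merge all event times beyond $t^*$ into one value and recode $C=t^*$ as $\infty$.

### 2.1 Marginal and joint models

The *marginal null hypothesis* is $H_0:F_0=F_1$. It is the hypothesis $\tau=0$ in any marginal transformation model
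$$F_w(y)=G\{h(y)-\tau w\}.\tag{1}$$
Here $h$ is nondecreasing, and the distribution function $G$ has a smooth positive density with finite Fisher information. The marginal null is weaker than the conditional null $P_0=P_1$.

Fix a law $P$ with margins $\mu$ and $F$. We assume throughout:

**(A)** $P$ and $\mu\otimes F$ have the same null sets.

Both models studied below satisfy (A). Expectations and norms refer to $P$. Put
$$\mathcal H=\{t\in L^2(P):\mathbb E(t\mid X)=0\},\qquad \mathcal N=\{s\in\mathcal H:\mathbb E(s\mid Y)=0\}.$$

Let $P^\theta$ be a path through $P^0=P$ with covariate margin $\mu$ and outcome margin $F^\theta$. Suppose it is differentiable in quadratic mean, with score $\ell\in\mathcal H\setminus\mathcal N$. Under the *local alternative*, arm $w$ follows $P^\theta$ with $\theta=(w-p)a/\sqrt n$, where $a>0$.

Let $E_c$ denote conditional expectation given $\mathcal F_c=\sigma(X,\min(Y,c),1\{Y\le c\})$. The Fisher information that a score $t\in\mathcal H$ retains after censoring is
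$$J(t)=\int\|E_ct\|^2\,P_C(dc),\qquad \delta\|t\|^2\le J(t)\le\|t\|^2 .$$
Write $\Pi(x)=\Phi\{a\sqrt{p(1-p)x}-z_{1-\alpha}\}$.

The *oracle test* is the level-$\alpha$ Neyman–Pearson test of $P_0=P_1=P$ against the local alternative. Its limiting power is $\Pi(J(\ell))$, which no model-based test of level $\alpha$ can exceed. A test with limiting power $\Pi(x)$ has Pitman efficiency $x/J(\ell)$.

### 2.2 Estimation and inference

Choose a finite partition $\mathcal B$ of the covariate space and thresholds $y_1<\dots<y_L$. Every cell and each of the $L+1$ intervals must have positive probability. Let $n_B$ be the number of patients in cell $B$, and let $\widehat F_{wB}$ be the Kaplan–Meier distribution function in arm $w$ of that cell. Following Murray and Tsiatis (1996), standardize:
$$\widehat F_w=\sum_{B\in\mathcal B}\frac{n_B}{n}\widehat F_{wB},\qquad D=\bigl(\widehat F_1(y_l)-\widehat F_0(y_l)\bigr)_{l\le L}.$$
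Let $\widehat\Sigma$ estimate the covariance of $\sqrt nD$ by the delta method, using Greenwood's formula within cells and the multinomial covariance of the cell frequencies.

The alternative moves the margin in the direction $d=(\mathbb E[\ell\,1\{Y\le y_l\}])_{l\le L}$. Given an estimate $\widehat d$, we reject when
$$T_n=\frac{\sqrt n\,\widehat d^{\,\top}\widehat\Sigma^{-1}D}{(\widehat d^{\,\top}\widehat\Sigma^{-1}\widehat d)^{1/2}}>z_{1-\alpha}.$$
We assume that under $P$ the estimate $\widehat d$ has a nonzero limit in probability, and that this limit tends to $d$ as $\mathcal B$ is refined. Two choices cover the applications below.

- For model (1), take $\widehat d_l=-G'\{G^{-1}(\widehat F(y_l))\}$, where $\widehat F$ pools the arms.
- For a conditional proportional hazards alternative, take $\widehat d_l=-\sum_B(n_B/n)\widehat S_B(y_l)\log\widehat S_B(y_l)$, where $\widehat S_B$ is the pooled Kaplan–Meier survivor function in cell $B$.

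In model (1), each threshold also gives an estimate $G^{-1}(\widehat F_0(y_l))-G^{-1}(\widehat F_1(y_l))$ of $\tau$. Let $\widehat\tau$ be their generalized least squares average. Hsieh (1995) used generalized least squares in a similar way for two samples without covariates.

### 2.3 The power envelope

For bounded $s\in\mathcal N$, the laws
$$dP_{w,n}=\{1+(w-p)s/\sqrt n\}\,dP\tag{2}$$
satisfy $H_0$ exactly. We call a test *marginally valid* if its limiting size is at most $\alpha$ along every such sequence. Any test whose level is locally uniform over $H_0$ has this property.

Define
$$I(\ell)=\min\{J(t):t\in\mathcal H,\ \mathbb E(t\mid Y)=\mathbb E(\ell\mid Y)\},\qquad e(\ell)=I(\ell)/J(\ell).$$
Thus $I(\ell)$ is the information in the least detectable score with the same marginal effect as $\ell$.

This quantity has a dual form. Put $K(y)=\mathbb P(C\ge y)$, and let $\nu$ be the measure on $[-\infty,\infty)$ with $\nu([-\infty,y))=1/K(y)$. It has a unit atom at $-\infty$ and total mass $1/\delta$.

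**Lemma 1.** *For $u\in L^2(F)$ let*
$$Q(u)=\int\mathbb E\bigl[\operatorname{Var}\{u(Y)\mid X,Y>v\}\,1\{Y>v\}\bigr]\,\nu(dv).$$
*Then $I(\ell)=\sup_u\{\mathbb E[u(Y)\ell]\}^2/Q(u)$, where the supremum is over nonconstant $u$.*

$Q(u)$ is the variance of the optimally augmented, censoring-weighted outcome score $u$ (Robins and Rotnitzky 1992). The established procedures fix $u$, whereas the envelope also optimizes over it. Gray and Li (2002) studied a related choice of weights for clustered survival data.

In the next theorem, *refinement* means passing through nested partitions that generate $\sigma(X)$, and then through nested grids that generate $\sigma(Y)$, up to null sets. If $Y$ depends on $X$ only through an index, partitions of that index suffice.

**Theorem 1.**

*(a) Every marginally valid test has limiting power at most $\Pi(I(\ell))$.*

*(b) The test based on $T_n$ is marginally valid, and its limiting power tends to $\Pi(I(\ell))$ under refinement. Moreover, $T_n$ is asymptotically standard normal under every pair $(P_0,P_1)$ that satisfies $H_0$ and (A) and for which $\widehat d$ has a nonzero limit.*

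*(c) In model (1), $\sqrt n(\widehat\tau-\tau)$ is asymptotically centered normal for every $\tau$ and every dependence satisfying (A). If $F^\theta=G(h-\theta)$, its asymptotic variance at $P_0=P_1=P$ tends to $1/\{p(1-p)I(\ell)\}$ under refinement.*

Hence $e(\ell)$ is the best Pitman efficiency available without a model for the covariates.

### 2.4 Specific model applications

#### Gaussian copula

With any number of continuous covariates, the NAMI model can be written as
$$Y=(F^\theta)^{-1}\{\Phi(Z)\},\qquad Z=\eta(X)+\sqrt{1-r}\,\varepsilon,\qquad \eta(X)\sim N(0,r).\tag{3}$$
Here $\varepsilon\sim N(0,1)$ is independent of $X$, and $r=R^2\in[0,1)$ is the latent coefficient of determination. We allow any marginal path $F^\theta$ for which (3) is differentiable in quadratic mean. This includes model (1), with continuous or discrete outcomes. Put
$$\kappa(r)=\max_{k\ge1}\,(1-r^k)\Bigl\{1+\frac{r}{k(1-r)}\Bigr\},\qquad
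\kappa^*=\max_{x>0}\,(1-e^{-x})\Bigl(1+\frac1x\Bigr)=1.2984\ldots$$

**Theorem 2.** *In model (3), for every marginal path and every censoring distribution,*
$$e(\ell)\ \ge\ 1/\kappa(r)\ >\ 1/\kappa^*=0.7701\ldots$$
*For each $r$, the infimum of $e(\ell)$ over marginal paths equals $1/\kappa(r)$. Moreover, $\kappa(r)\to\kappa^*$ as $r\to1$.*

**Continuous outcome.** The worst paths in Theorem 2 oscillate, and familiar effect measures lose much less. Let $\psi(Z)=\mathbb E(\ell\mid Y)$ be the marginal score of a continuous outcome.

**Corollary 1.** *Let $F$ be continuous and $\delta=1$, and let $\varrho$ be the correlation of $\psi(Z)$ with $Z$. Then*
$$e(\ell)\ge\frac1{1+\{\kappa(r)-1\}(1-\varrho^2)}.$$
*For $r>0$, we have $e(\ell)=1$ if and only if $\psi$ is linear.*

For Cohen's $d$ the score is linear, so the copula contributes nothing. For the log-odds ratio, $\varrho^2=3/\pi$ and $e(\ell)>0.986$. For the log-hazard ratio, $|\varrho|=\int\phi^2/(1-\Phi)\approx0.903$ and $e(\ell)>0.947$.

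**Binary, ordinal and survival outcomes.** Theorem 2 applies with the same constant. With one threshold and no censoring, $T_n$ is the usual standardized comparison of two proportions. With more thresholds, the optimal weights depend on the prognostic strength, and $\widehat\Sigma$ adapts them.

#### Conditional Cox model

Let an event time $T$ have conditional cumulative hazard
$$\Lambda_0(t)\exp\{\eta(X)+\theta\},\tag{4}$$
where $\Lambda_0$ is continuous and $\eta$ is any real function. The covariates may be of any type. The outcome $Y$ is $T$, with values beyond $t^*$ merged if follow-up is finite. Here $J(\ell)$ is the probability of observing an event.

**Theorem 3.** *In model (4), for every $\eta$, covariate distribution and censoring distribution,*
$$e(\ell)\ge 6/\pi^2=0.6079\ldots$$
*The constant cannot be increased.*

Without censoring, the proof also covers other linear transformation models. The sharp bound is then the reciprocal of the product of the error variance and the error Fisher information. It equals $9/\pi^2$ for proportional odds and $1$ for normal errors.

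### 2.5 Established procedures

Suppose the only censoring is at the end of follow-up, and let $\Lambda$ be the marginal cumulative hazard. A covariate-adjusted log-rank statistic is asymptotically equivalent at $P$ to a multiple of
$$\sum_i(W_i-p)\{u(Y_i)-f(X_i)\},\qquad u(Y)=1\{T\le t^*\}-\Lambda(\min(T,t^*)),\tag{5}$$
for some function $f$ (Lu and Tsiatis 2008; Ye et al. 2024).

**Proposition 1.**

*(a) Even with the best $f$, the Pitman efficiency of (5) has infimum zero. This holds under model (3) with marginal proportional hazards, and under model (4).*

*(b) Suppose $e(\ell)<1$, and consider a test that is asymptotically equivalent at $P$ to the oracle test. Its limiting size is arbitrarily close to one along suitable null sequences (2).*

The cause of (a) is the jump of $u$ at $t^*$, which a strong prognostic score predicts poorly compared with a smooth function of the outcome.

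Under the usual regularity conditions, part (b) applies to likelihood-based tests, because randomization makes the treatment score orthogonal to the nuisance scores. By Corollary 1, this includes NAMI for odds and hazard ratios with an uncensored continuous outcome and $r>0$. There is no conflict with the exactness of randomization tests, which concerns the sharp null.

## 3. Numerical evaluation

Table 1 evaluates the bounds at the three prognostic strengths used by Dandl and Hothorn (2025). The entries come from the formulas above and are rounded down. No simulation is involved.

**Table 1.** Lower bounds on the efficiency of optimal model-free adjustment under a Gaussian copula.

| Latent correlation $\sqrt r$ | 0.3 | 0.6 | 0.9 | any |
|---|---|---|---|---|
| Any effect measure, outcome type and censoring (sharp) | 0.960 | 0.883 | 0.798 | 0.770 |
| Log-hazard ratio, continuous and uncensored | 0.992 | 0.976 | 0.955 | 0.947 |
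| Log-odds ratio, continuous and uncensored | 0.998 | 0.994 | 0.988 | 0.986 |
| Cohen's $d$, uncensored | 1 | 1 | 1 | 1 |

## 4. Discussion

Under a Gaussian copula, the oracle's gain over an unadjusted analysis is unbounded as $R^2\to1$. All of that gain, up to a factor of at most $1.30$, is available from randomization alone. A large gap between NAMI and an adjusted log-rank test in our setting therefore points to a poor outcome score in the latter. Changing the score repairs this without adding assumptions.

The results have the following limits.

- The efficiency comparisons concern local alternatives. The estimator $\widehat\tau$ is valid at every $\tau$, but we claim no efficiency bound at a fixed $\tau\ne0$.
- Censoring is independent of covariates and treatment. The survival simulations of Dandl and Hothorn (2025) draw censoring times that depend on both, so our bounds do not apply to the power differences reported there.
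- Theorem 2 needs a normally distributed latent index and does not cover discrete covariates. Theorem 3 has no such restriction.
- The envelope is approached by letting $n\to\infty$ and then refining, as in Chamberlain (1987). At a given $P$, a diagonal sequence attains it. We do not study the choice of cells and thresholds in small samples.

## Appendix A. Derivation of the power envelope

Let $\mathcal J=\int E_c\,P_C(dc)$, an operator on $\mathcal H$. The inner product $\langle t,t'\rangle_J=\mathbb E[t\,\mathcal Jt']$ has squared norm $J$. For a function $u$ of the outcome, write $\tilde u=u(Y)-\mathbb E\{u(Y)\mid X\}$.

### A.1 Proof of Lemma 1

On $\mathcal H$ we have $E_{-\infty}=0$, $E_\infty=1$ and $E_cE_v=E_{\min(c,v)}$. For finite $v$, the definition of $\nu$ gives $\mathbb P(C>v)\,\nu(dv)=P_C(dv)/K(v)$. Hence
$$\begin{aligned}
\mathcal J\int(1-E_v)\,\nu(dv)&=\iint_{v<c}(E_c-E_v)\,\nu(dv)P_C(dc)\\
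&=\int_{(-\infty,\infty]}\frac{E_c}{K(c)}P_C(dc)-\int_{(-\infty,\infty)}\frac{E_v}{K(v)}P_C(dv)=1.
\end{aligned}$$
So $\mathcal J^{-1}=\int(1-E_v)\,\nu(dv)$. Since
$$(1-E_v)\tilde u=1\{Y>v\}\bigl[u(Y)-\mathbb E\{u(Y)\mid X,Y>v\}\bigr],$$
we obtain $Q(u)=\mathbb E[\tilde u\,\mathcal J^{-1}\tilde u]=J(\mathcal J^{-1}\tilde u)$.

For $t\in\mathcal H$ we also have $\mathbb E[u(Y)t]=\langle\mathcal J^{-1}\tilde u,t\rangle_J$. Therefore $\mathcal N$ is the $J$-orthogonal complement of the linear space $\{\mathcal J^{-1}\tilde u\}$. The supremum in the lemma is thus the squared $J$-distance from $\ell$ to $\mathcal N$, which is $I(\ell)$. ∎

### A.2 Density of bounded null scores

The next lemma lets us use only exact null sequences. For related results on sums of marginal functions, see Rüschendorf and Thomsen (1998).

**Lemma 2.** *The bounded elements of $\mathcal N$ are dense in $\mathcal N$.*

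*Proof.* Let $f\in\mathcal N$ be orthogonal to all bounded elements, and let $q=dP/d(\mu\otimes F)$. Put
$$\square f=f(x,y)-f(x',y)-f(x,y')+f(x',y').$$
Fix $\epsilon>0$. Let $A_\epsilon$ be the set of $(x,x',y,y')$ on which $q\ge\epsilon$ at all four corners. The function $k=\operatorname{sign}(\square f)1_{A_\epsilon}$ is antisymmetric in $(x,x')$ and in $(y,y')$. Consequently
$$s(x,y)=q(x,y)^{-1}\iint k\;\mu(dx')F(dy')$$
is bounded by $1/\epsilon$ and lies in $\mathcal N$. Antisymmetry gives
$$0=\mathbb E[fs]=\tfrac14\int_{A_\epsilon}|\square f|\,d\mu\,d\mu\,dF\,dF .$$
Letting $\epsilon\downarrow0$ and using (A), we get $\square f=0$ almost everywhere. By Fubini's theorem, $f=f_1(X)+f_2(Y)$ for measurable $f_1,f_2$.

Let $\chi_M$ truncate at $\pm M$. The function $\chi_M(f_1)+\chi_M(f_2)$ is orthogonal to $\mathcal N$ and converges pointwise to $f$. It is bounded by $|f|$, because $\chi_M$ is odd and 1-Lipschitz. Dominated convergence gives $\mathbb Ef^2=0$. ∎

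### A.3 Proof of Theorem 1

**(a)** Differentiability in quadratic mean passes to the observed data, where a path with score $t$ has score $(W-p)E_Ct$. Two such scores have covariance $p(1-p)\langle t,t'\rangle_J$.

Take a bounded $s\in\mathcal N$ and the null sequence (2) with $as$ in place of $s$. By local asymptotic normality and Le Cam's third lemma, the log-likelihood ratio of the alternative to this null sequence is asymptotically $N(-\sigma^2/2,\sigma^2)$ under the latter. Here $\sigma^2=a^2p(1-p)J(\ell-s)$.

The Neyman–Pearson lemma bounds the limiting power by $\Pi(J(\ell-s))$. By Lemma 2, the infimum over $s$ is $\Pi(I(\ell))$.

**(b)** We use the standard theory of the Kaplan–Meier estimator, with ties allowed (Gill and Johansen 1990). Where the at-risk probability is positive, it is a Hadamard differentiable function of the empirical distribution. Its asymptotic covariance at $y\le y'$ is
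$$S(y)S(y')\int_{(-\infty,y]}\frac{dF(x)}{S(x)S(x-)K(x)},\qquad S=1-F,$$
and Greenwood's formula estimates this consistently.

Assumption (A) provides the positivity in each cell and arm. Hence $D$ is asymptotically linear and regular (van der Vaart 1998, Chapters 20 and 25). Its limiting covariance $\Sigma$ is positive definite, because every cell gives positive mass to every interval.

Under $H_0$, the estimand of $D$ is zero. This proves asymptotic standard normality of $T_n$, both at fixed null laws and along (2). Under the local alternative, $\sqrt nD$ converges to $N(ad,\Sigma)$.

It remains to compute $\Sigma$ at $P$, where the contributions of the cell frequencies cancel between the arms. Insert $1/K(x)=\nu([-\infty,x))$ into the covariance above. By Fubini's theorem it equals
$$\int_{v<y}\Bigl\{S(y')-\frac{S(y)S(y')}{S(v)}\Bigr\}\nu(dv)
=\int\operatorname{Cov}\bigl(1\{Y\le y\},1\{Y\le y'\}\mid Y>v\bigr)S(v)\,\nu(dv).$$
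Apply this within each cell. For $u_b(y)=\sum_lb_l1\{y\le y_l\}$ we obtain
$$p(1-p)\,b^\top\Sigma b=Q_{\mathcal B}(u_b),$$
where $Q_{\mathcal B}$ is $Q$ with $X$ replaced by its cell.

For each $v$, the integrand of $Q_{\mathcal B}(u)$ is the squared distance in $L^2(P(\cdot\cap\{Y>v\}))$ from $u(Y)$ to the functions that are constant on cells. Martingale convergence and dominated convergence therefore give $Q_{\mathcal B}(u)\downarrow Q(u)$ as $\mathcal B$ is refined. The limit is positive for nonconstant $u$, by (A).

For a fixed grid, the squared asymptotic mean of $T_n$ thus tends to
$$a^2p(1-p)\max_b\{\mathbb E[u_b(Y)\ell]\}^2/Q(u_b),$$
and the limiting mean is positive. As the grid is refined, the functions $u_b$ plus constants become dense in $L^2(F)$. Since $Q(u)\le\|u\|^2/\delta$, Lemma 1 shows that the maximum tends to $I(\ell)$.

The two estimates $\widehat d$ in Section 2.2 meet our assumption. In model (1), $d_l=-G'(h(y_l))$. In model (4), $d_l=-\mathbb E\{S(y_l\mid X)\log S(y_l\mid X)\}$, and martingale convergence applies again.

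**(c)** Each threshold estimate is consistent for $\tau$, and the delta method gives joint asymptotic normality with a nonsingular covariance. At $P$, the $l$th estimate equals $D_l/d_l+o_P(n^{-1/2})$. Their generalized least squares average therefore has asymptotic variance $(d^\top\Sigma^{-1}d)^{-1}$, whose limit was found in (b). ∎

## Appendix B. Derivation of the efficiency bounds

### B.1 Proof of Theorem 2

Let $H_k$ be the orthonormal Hermite polynomials, and let $f(z\mid X)$ be the conditional density of $Z$.

*Step 1: the copula score.* For a polynomial $m$, put $\psi=zm-m'$ and
$$\mathsf S\psi=-\frac{\partial_z\{m(z)f(z\mid X)\}}{f(z\mid X)}\bigg|_{z=Z}=\psi(Z)+m(Z)\,\frac{rZ-\eta}{1-r}.\tag{6}$$
If $\psi=\sum_{k\ge1}a_kH_k$, then $m=\sum_ka_kH_{k-1}/\sqrt k$. The variable $rZ-\eta$ is independent of $Z$, with mean zero and variance $r(1-r)$. Hence
$$\|\mathsf S\psi\|^2=\sum_ka_k^2A_k,\qquad A_k=1+\frac r{k(1-r)}.\tag{7}$$
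So $\mathsf S$ extends continuously to all centered $\psi\in L^2(\phi)$. Integrating (6) and the identity $\psi\phi=-(m\phi)'$ up to $z$ gives
$$\mathbb E[\mathsf S\psi\,1\{Z\le z\}\mid X]=\frac{f(z\mid X)}{\phi(z)}\,\mathbb E[\psi(Z)1\{Z\le z\}].\tag{8}$$
By continuity, (8) holds for all such $\psi$, and $\mathbb E(\mathsf S\psi\mid X)=0$.

Put $z_y=\Phi^{-1}(F(y))$, so that $\{Y\le y\}=\{Z\le z_y\}$. In model (3),
$$P^\theta(Y\le y\mid X)=\Phi\bigl[\{\Phi^{-1}(F^\theta(y))-\eta\}/\sqrt{1-r}\,\bigr].$$
Differentiating at $\theta=0$ gives, for $0<F(y)<1$,
$$\mathbb E[\ell\,1\{Y\le y\}\mid X]=\frac{f(z_y\mid X)}{\phi(z_y)}\,\mathbb E[\ell\,1\{Y\le y\}].\tag{9}$$

*Step 2: comparison with an arbitrary score.* Let $Z'$ be a conditionally independent copy of $Z$ given $X$. The pair $(Z,Z')$ is standard bivariate normal with correlation $r$, so $\mathbb E\{H_k(Z')\mid Z\}=r^kH_k(Z)$.

It follows that the functions $\tilde H_k=H_k(Z)-\mathbb E\{H_k(Z)\mid X\}$ are orthogonal, with
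$$\|\tilde H_k\|^2=1-r^k,\qquad\mathbb E(\tilde H_k\mid Z)=(1-r^k)H_k(Z).$$
Let $t(X,Z)$ be square integrable with $\mathbb E(t\mid X)=0$, and write $\psi=\mathbb E(t\mid Z)=\sum a_kH_k$. Then $a_k=\mathbb E[t\tilde H_k]$. Bessel's inequality and (7) yield
$$\|\mathsf S\psi\|^2\le\kappa(r)\sum_k\frac{a_k^2}{1-r^k}\le\kappa(r)\|t\|^2.\tag{10}$$

*Step 3: discreteness and censoring.* Let $t\in\mathcal H$ satisfy $\mathbb E(t\mid Y)=\mathbb E(\ell\mid Y)$. Fix $c$, regard $E_ct$ as a function of $(X,Z)$, and put $\psi_c=\mathbb E(E_ct\mid Z)$. For $y\le c$,
$$\mathbb E[\psi_c(Z)1\{Z\le z_y\}]=\mathbb E[t\,1\{Y\le y\}]=\mathbb E[\ell\,1\{Y\le y\}].$$
By (8) and (9), $\mathsf S\psi_c$ and $\ell$ have equal integrals over the sets $\{X\in A,\,Y\le y\}$ with $y\le c$. Both integrate to zero over the sets $\{X\in A\}$, which also covers $F(y)\in\{0,1\}$.

These sets are closed under intersection and generate $\mathcal F_c$. Hence $E_c\ell=\mathbb E(\mathsf S\psi_c\mid\mathcal F_c)$. Applying (10) to $E_ct$ gives
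$$\|E_c\ell\|^2\le\|\mathsf S\psi_c\|^2\le\kappa(r)\|E_ct\|^2 .$$
Integrate over $P_C$ and minimize over $t$ to obtain $J(\ell)\le\kappa(r)I(\ell)$.

*Step 4: the constant.* Clearly $\kappa(0)=1$. For $r=e^{-v}$ with $v>0$ and $x=kv$, the $k$th term in $\kappa(r)$ is
$$(1-e^{-x})\Bigl\{1+\frac1{k(e^v-1)}\Bigr\}<(1-e^{-x})\Bigl(1+\frac1x\Bigr).$$
Thus $\kappa(r)<\kappa^*$. Taking $k=\lceil x/v\rceil$ with $x$ fixed and $v\downarrow0$ shows that $\kappa(r)\to\kappa^*$. The maximizer solves $e^x=1+x+x^2$, so $x=1.7932\ldots$ and $\kappa^*=1+xe^{-x}$.

*Step 5: sharpness.* Let $F$ be continuous and $\delta=1$. Then (8) and (9) give $\ell=\mathsf S\psi$, where $\psi=\mathbb E(\ell\mid Z)$. The score $t=\sum a_k\tilde H_k/(1-r^k)$ has marginal score $\psi$ and attains equality in Bessel's inequality. Therefore
$$I(\ell)=\sum_k\frac{a_k^2}{1-r^k},\qquad J(\ell)=\sum_ka_k^2A_k.\tag{11}$$
For smooth, compactly supported and centered $\psi$, the marginal densities $(1+\theta\psi)\phi$ define a path (3) that is differentiable in quadratic mean. Such $\psi$ approximate each $H_k$ in $L^2(\phi)$. By (11), the infimum of $e(\ell)$ is $1/\kappa(r)$.

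Finally, we check that model (1) is covered. Given $X$, the variable $G^{-1}(\Phi(Z))+\theta$ forms a smooth location family. Its score is (6) with $m=G'(G^{-1}(\Phi))/\phi$ and $\psi=-(G''/G')(G^{-1}(\Phi))$, and is square integrable by (7). The family is therefore differentiable in quadratic mean, and so is its image $Y$. ∎

### B.2 Proof of Corollary 1

Put $B_k=1/(1-r^k)$. Then
$$A_k/B_k-1=(r+\dots+r^k)/k-r^k .$$
This vanishes for $k=1$ and is positive for $k\ge2$ when $r>0$. By (11), the statement on equality follows, and
$$J(\ell)-I(\ell)\le\{\kappa(r)-1\}\sum_{k\ge2}a_k^2B_k .$$
Since $B_k$ is nonincreasing and $\varrho^2=a_1^2/\sum a_k^2$, the last sum is at most $(1-\varrho^2)I(\ell)$. ∎

### B.3 Proof of Theorem 3

Write $\beta=6/\pi^2$. The variable $U=\Lambda_0(T)e^{\eta(X)}$ is standard exponential and independent of $X$, and $\ell=\mathbb E(1-U\mid X,Y)$. We may replace $c$ by $\min(c,t^*)$. Then $\|E_c\ell\|^2=\mathbb P(T\le c)$.

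*Step 1: a scalar inequality.* For $0<x<\infty$, let
$$V_x=\{\beta\log(x/U)+1-\beta\}\,1\{U\le x\},$$
$$R(x)=2\operatorname{Cov}(V_x,1-U)-\operatorname{Var}(V_x)-\beta(1-e^{-x}).$$
We claim that $R\ge0$. Put
$$M(x)=\mathbb EV_x=x\int_0^1\{\beta\log(1/v)+1-\beta\}e^{-xv}\,dv .$$
This representation shows that $M(x)/x$ is convex and tends to $1$ as $x\downarrow0$. Differentiation and one integration by parts give
$$\begin{aligned}
M'(x)&=\beta(1-e^{-x})/x+(1-\beta)e^{-x},\\
\tfrac{d}{dx}\mathbb EV_x^2&=2\beta M(x)/x+(1-\beta)^2e^{-x},\\
\operatorname{Cov}(V_x,1-U)&=\beta(1-e^{-x})+(1-\beta)xe^{-x}.
\end{aligned}$$
Since $M'$ is decreasing, $M$ is concave. Combining the three identities,
$$e^xR'(x)=1+\beta-\beta^2-2(1-\beta)x+2(1-\beta)M(x)-2\beta M(x)/x .$$
The right side is concave. Its limit at zero is $1-\beta-\beta^2=0.022\ldots>0$. Hence $R'$ changes sign at most once, from positive to negative.

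Clearly $R(0+)=0$. As $x\to\infty$, the variable $V_x-\beta\log x-(1-\beta)$ tends to $-\beta\log U$ in $L^2$. Since $\operatorname{Var}(\log U)=\pi^2/6$, we get $R(\infty)=2\beta-\beta-\beta=0$. Therefore $R\ge0$.

*Step 2: the bound.* If $0<\Lambda_0(c)<\infty$, let
$$u(Y)=\bigl[\beta\log\{\Lambda_0(c)/\Lambda_0(T)\}+1-\beta\bigr]1\{T\le c\}.$$
This function does not involve $X$. Given $X$, it equals $V_x$ with $x=\Lambda_0(c)e^{\eta(X)}$. Its conditional variance is bounded, so $\tilde u\in\mathcal H$. By Step 1,
$$2\mathbb E[\ell\tilde u]-\|\tilde u\|^2\ge\beta\,\mathbb P(T\le c).$$
If $\Lambda_0(c)=\infty$, the choice $u=-\beta\log\Lambda_0(T)$ gives equality. If $\Lambda_0(c)=0$, take $u=0$.

Let $t\in\mathcal H$ satisfy $\mathbb E(t\mid Y)=\mathbb E(\ell\mid Y)$. Then $t-\ell$ is orthogonal to each truncation $\chi_M(u)$. The conditional variance of $u-\chi_M(u)$ tends to zero and is bounded by that of $u$. Dominated convergence therefore gives $\mathbb E[t\tilde u]=\mathbb E[\ell\tilde u]$.

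As $\tilde u$ is $\mathcal F_c$-measurable,
$$\|E_ct\|^2\ge2\mathbb E[t\tilde u]-\|\tilde u\|^2\ge\beta\|E_c\ell\|^2 .$$
Integrating over $P_C$ and minimizing over $t$ gives $I(\ell)\ge\beta J(\ell)$.

*Step 3: sharpness.* Take $\Lambda_0(t)=t$ and no censoring. Let $X=\eta$ have a logistic density $\lambda$ with scale $\sigma$, so that $|\lambda'/\lambda|\le1/\sigma$. The error $\xi=\log T+\eta$ has density $g(v)=\exp(v-e^v)$. Here $\ell=1-e^\xi$ and $J(\ell)=1$.

For $k\in C_c^\infty(\mathbb R)$, put
$$s=\{k''(\xi)+(\lambda'/\lambda)(\eta)\,k'(\xi)\}/g(\xi).$$
Multiplied by the joint density of $(\eta,\log T)$ at $(\eta,v)$, this function equals $\partial_\eta\partial_v\{\lambda(\eta)k(v+\eta)\}$. That expression integrates to zero in each variable, so $s\in\mathcal N$. Hence
$$\limsup_{\sigma\to\infty}I(\ell)\le\inf_k\|\ell-k''/g\|^2_{L^2(g)} .$$
A function in $L^2(g)$ is orthogonal to all $k''/g$ exactly when its second distributional derivative vanishes, that is, when it is affine. The infimum is therefore the squared norm of the projection of $\ell$ on affine functions:
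$$\operatorname{Cov}(\ell,\xi)^2/\operatorname{Var}(\xi)=6/\pi^2 .$$

For another smooth positive error density with finite variance and Fisher information, Step 3 is unchanged and gives $1/\operatorname{Var}(\xi)$. Without censoring, the matching lower bound on $I(\ell)$ follows from Step 2 with $u$ proportional to the transformation function. ∎

### B.4 Proof of Proposition 1

**(a)** Since $\mathbb E[f(X)\ell]=0$, the Pitman efficiency of (5) is at most
$$\frac{\{\mathbb E[u(Y)\ell]\}^2}{J(\ell)\,\mathbb E\operatorname{Var}\{u(Y)\mid X\}}.$$
The function $u$ is nonincreasing and drops by one at $t^*$. If $T'$ is a conditionally independent copy of $T$ given $X$, it follows that
$$\mathbb E\operatorname{Var}\{u(Y)\mid X\}=\tfrac12\mathbb E\{u(Y)-u(Y')\}^2\ge\mathbb P(T\le t^*<T').$$

In model (3) with marginal proportional hazards, let $t^*$ be the median of a continuous event time. The marginal score is $\pm u$, so $|\mathbb E[u\ell]|=\mathbb Eu^2=1/2$. Moreover,
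$$\mathbb P(T\le t^*<T')=\arccos(r)/(2\pi).$$
By (6), $J(\ell)\ge\frac r{1-r}\mathbb E[m(Z)^21\{Z\le0\}]$, where $m>0$ does not depend on $r$. The efficiency is therefore $O(\sqrt{1-r})$ as $r\to1$.

In model (4), take $\Lambda_0(t)=t$, $t^*=1$ and $\eta\sim N(0,\sigma^2)$, and let $\sigma\to\infty$. Then $J(\ell)=\mathbb P(T\le1)\to1/2$.

The derivative of $F^\theta(y)$ at $\theta=0$ is the density of $\log T$ at $\log y$, which is $O(1/\sigma)$ uniformly in $y$. The total variation of $u$ is $1+\Lambda(1)=O(1)$. Integration by parts gives $\mathbb E[u\ell]=O(1/\sigma)$.

On the other hand, $\mathbb P(T\le1<T')$ is at least a positive constant times $\mathbb P(|\eta|\le1)$, which is of order $1/\sigma$. The efficiency is therefore $O(1/\sigma)$.

**(b)** If $e(\ell)<1$, then $\ell$ is not $J$-orthogonal to $\mathcal N$. By Lemma 2, there is a bounded $s\in\mathcal N$ with $\langle\ell,s\rangle_J>0$.

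Consider (2) with $bs$ in place of $s$. By Le Cam's third lemma, the standardized oracle statistic is asymptotically normal with unit variance and mean
$$b\,\sqrt{p(1-p)/J(\ell)}\;\langle\ell,s\rangle_J .$$
By contiguity, any equivalent test has the same limiting size. This size tends to one as $b\to\infty$. ∎
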